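\documentclass[11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,mdframed}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}

\newcommand{\Det}{\operatorname{Det}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Lspace}{\mathsf{L}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\BQL}{\mathsf{BQL}}
\newcommand{\DSPACE}{\mathsf{DSPACE}}
\newcommand{\bulk}{\mathcal{K}_{\delta,\gamma}}
\newcommand{\cls}{\mathcal{A}(\kappa,\delta,\gamma,m)}

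\begin{document}

\title{Approximating the Determinant by Shallow Circuits:\\ Outlying Eigenvalues and Tight Depth Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boix-Adser\`a, Eldar and Mehraban approximate the determinant of a Hermitian or Hurwitz stable matrix with condition number $\kappa$ in depth $\tilde O(\log n\cdot\log\kappa)$. We show that these structural assumptions can be weakened considerably, and that a few bad eigenvalues cost very little. Suppose that all eigenvalues have modulus in $[1/\kappa,\kappa]$, and that all but $m$ of them satisfy $\delta\le|\lambda|\le1$ and $|\arg\lambda|\ge\gamma$. Then the determinant, with its phase, can be approximated to relative error $\eps$ in depth and space
\[
O\Big(\log n\cdot\Big(\tfrac1\gamma\log\tfrac1\delta+\log(m+1)+\log\log\tfrac{n\kappa}{\eps}\Big)\Big).
\]
Thus $\kappa$ enters only doubly logarithmically. Wherever this bound is $O(\log^2n)$, it is optimal up to a constant factor unless $\BQL\subseteq\DSPACE(o(\log^2n))$. We also determine which fixed spectral regions make the determinant easy: they are those that do not separate $0$ from $\infty$. The algorithm continues a Pad\'e approximant along several rays and takes a median, so it never has to locate the outlying eigenvalues.
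\end{abstract}

\section{Introduction}

\subsection{Background}

\subsubsection{Exact computation of the determinant}

Circuits of polynomial size and depth $O(\log^2n)$ compute the determinant of an $n\times n$ matrix \cite{Csa76,Ber84}. The same bound therefore holds for space \cite{Bor77}. Improving either bound would improve Savitch's simulation of $\NL$, since directed reachability reduces to the determinant \cite{Coo85}. Approximation alone does not help: the sign of the determinant is already complete for the class $\PL\supseteq\NL$ \cite{AO96}. To get below $\log^2n$, one must restrict the input.

\subsubsection{Approximate computation of the determinant}

Boix-Adser\`a, Eldar and Mehraban \cite{BEM19} restricted the input to Hermitian or Hurwitz stable matrices with condition number $\kappa$. Following Barvinok \cite{Bar16} and Eldar and Mehraban \cite{EM18}, they continue the logarithm of $\Det((1-z)I+zA)$ analytically from $z=0$ to $z=1$. For relative error $\eps$ they use
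\[
k=\log(n/\eps)\cdot\big(\log\kappa\cdot\log\log(n/\eps)\big)^{O(\log\kappa)}
\]
derivatives, and obtain depth $O(\log n\cdot\log k)$. They also show that $|\Det(A)|$ can be approximated in depth $\tilde O(\log n\cdot\log\kappa)$ for every matrix with condition number $\kappa$. The difficulty lies in the sign, or the phase.

Fefferman and Remscrim \cite{FR21}, building on Ta-Shma \cite{Ta13}, later proved that approximating $|\Det(A)|$ for $\kappa=\poly(n)$ is complete for quantum logspace, $\BQL$. They observed that a power saving over the bound of \cite{BEM19} would improve the simulation $\BQL\subseteq\DSPACE(\log^2n)$ of \cite{Wat03}. As far as we know, no simulation in space $o(\log^2 n)$ has been found; see \cite{LTC26} for a recent account. Other recent work treats the running time for normalized log-determinants of sparse positive definite matrices \cite{EHL25}, and the query complexity of the sign \cite{Chi26,ACF26}. We know of no improvement to the depth or space bound of \cite{BEM19}.

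That bound has three limitations. One small eigenvalue is charged as much as $n$ of them. One eigenvalue on the wrong side of the imaginary axis destroys Hurwitz stability. Finally, because of the factors hidden in $\tilde O$, the bound reaches $\log^2n$ already at $\kappa=n^{1/\log\log n}$. This paper removes all three.

\subsection{Main Results}

We ask only that \emph{most} eigenvalues avoid a disk and a sector:
\[
\bulk=\{z\in\C:\ \delta\le|z|\le1,\ |\arg z|\ge\gamma\}.
\]
Eigenvalues in $\bulk$ form the \emph{bulk}, and the others are \emph{outliers}. Nothing is assumed about eigenvectors or singular values.

\begin{theorem*}[sketch of Theorem \ref{thm:main}]
Suppose that the eigenvalues of $A$ have modulus in $[1/\kappa,\kappa]$ and that at most $m$ of them are outliers. Logspace-uniform circuits of polynomial size approximate $\Det(A)$ to relative error $\eps$ in depth $O(\log n\cdot\log D)$, where
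\[
D=(m+1)\cdot\delta^{-1/\gamma}\cdot\log(n\kappa/\eps).
\]
\end{theorem*}

For the matrices of \cite{BEM19} this gives the following.

\begin{corollary*}[sketch of Corollary \ref{cor:herm}]
Let $A$ be Hermitian or Hurwitz stable, with singular values in $[1/\kappa,1]$, at most $m$ of which are below $\delta$. Then depth and space
\[
O\big(\log n\cdot(\log(1/\delta)+\log(m+1)+\log\log(n\kappa/\eps))\big)
\]
suffice.
\end{corollary*}

Take $\eps=1/\poly(n)$. With $m=0$ the bound is $O(\log n\cdot(\log\kappa+\log\log n))$, which is $o(\log^2n)$ for every $\kappa=n^{o(1)}$. If $m$ and $1/\delta$ are polylogarithmic, the bound is $O(\log n\cdot\log\log n)$ even for polynomial or quasi-polynomial $\kappa$. For such $\kappa$ the earlier bound is no better than exact computation.

No term of the bound can be improved without a breakthrough.

\begin{theorem*}[sketch of Theorem \ref{thm:opt}]
For any setting of the parameters with $\delta\le1/16$, an algorithm using space $o(\log n\cdot\log\min(D,n))$ would give $\BQL\subseteq\DSPACE(o(\log^2n))$. Circuits of that depth would give all of $\Lspace$ circuits of depth $o(\log^2n)$.
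\end{theorem*}

The shape of the sector matters only quantitatively. What matters qualitatively is that there is a way out from the origin.

\begin{theorem*}[sketch of Theorem \ref{thm:dich}]
Fix a compact set $K\subset\C\setminus\{0\}$, and consider matrices with spectrum near $K$. If $K$ does not separate $0$ from $\infty$, depth $O(\log n\cdot\log\log(n/\eps))$ suffices. If it does, the problem is as hard as for arbitrary invertible matrices.
\end{theorem*}

In Appendix \ref{app:general} we also extend the $\BQL$ algorithm of \cite{FR21} from $|\Det(A)|$ to $\Det(A)$, for all polynomially conditioned matrices.

\subsection{Proof Overview}

Let $\chi(z)=\Det(zI-A)$ and $R=\chi'/\chi$. The Taylor coefficients of $R$ at infinity are the traces $\tr A^j$, and the first $D^{O(1)}$ of them can be computed in depth $O(\log n\cdot\log D)$. Integrating $R$ from $\infty$ to $0$ gives $\chi(0)=\pm\Det(A)$. As in \cite{Bar16,BEM19}, then, the task is analytic continuation from a few derivatives. The new difficulty is that outliers are poles of $R$ at unknown positions, possibly on the path of integration or very close to its end.

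\begin{mdframed}
\begin{enumerate}
\item Construct a polynomial $P$ with $|P|\le1$ on $\bulk$ and $|P|\ge2$ near the positive real axis. We get it by iterating one quadratic map $O(\gamma^{-1}\log(1/\delta))$ times.
\item Solve a small linear system for a polynomial $q\ne0$ of degree at most $m$ such that $\tr(A^jP(A)^kq(A))=0$ for all $j<m$.
\item Form the rational approximation to $R$ with denominator $P^kq$. The outliers cancel exactly from its error, and the bulk is damped by $2^{-k}$.
\item Integrate it along $4m+1$ rays. The outliers and the roots of $q$ spoil at most $2m$ of these. Return the median of the resulting estimates.
\end{enumerate}
\end{mdframed}

Several ingredients are classical. Computing determinants from traces is the method of Le Verrier and Csanky \cite{Csa76}. The error formula in step 3 is of the type used for Gauss quadrature \cite{GM10}. Our use of it follows the theorem of Nuttall and Pommerenke \cite{Nut70,Pom73} that Pad\'e approximants of a meromorphic function converge outside a small exceptional set. The analysis of step 1 uses the standard coordinate $1/z$ at a nearly parabolic fixed point \cite{Mil06}. The hardness proofs use the usual block-matrix encoding of an iterated product, as in \cite{Coo85,FR21}. For Hermitian matrices and $m=0$, the upper bound could also be derived from standard polynomial approximations of the sign function and the logarithm.

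\subsection{Discussion and Future Work}

One would like depth $O(\log n\cdot\log(\kappa\log(n/\eps)))$ for \emph{every} matrix with condition number $\kappa$, with no condition on the arguments of the eigenvalues. We neither prove nor refute this. The hard instances of Theorem \ref{thm:dich} may be badly conditioned, so that theorem does not settle it. Proposition \ref{prop:polar} reduces the question to matrices that are unitary up to a tiny error.

For those matrices, traces of low order are useless. Let $U$ be the cyclic shift on $n$ coordinates, and let $U'$ be $U$ with one nonzero entry negated. Every word of length less than $n$ in $U,U^\dagger$ has the same trace as the corresponding word in $U',U'^\dagger$, but $\Det(U')=-\Det(U)$. The lower bounds of \cite{Chi26,ACF26} rule out algorithms based on few matrix-vector products in a similar way. It remains open whether the determinant of an orthogonal matrix can be found in space $o(\log^2n)$.

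\section{Preliminaries}

\subsection{Basics}

Logarithms in parameter bounds are to base $2$, and $\arg z\in(-\pi,\pi]$. Eigenvalues are counted with algebraic multiplicity, and $\sum_\lambda$ runs over the eigenvalues of $A$. We write $\|\cdot\|$ for the spectral norm, and call $M$ a \emph{contraction} if $\|M\|\le1$. A matrix is \emph{Hurwitz stable} if all its eigenvalues have negative real part. An \emph{$\eps$-approximation} of $x$ is a number $E$ with $|E-x|\le\eps|x|$.

\begin{definition}
Let $\kappa\ge2$, $0<\delta\le1/2$, $0<\gamma\le1$ and $m\ge0$. The class $\cls$ consists of the square matrices whose eigenvalues all have modulus in $[1/\kappa,\kappa]$, with at most $m$ of them outside $\bulk$.
\end{definition}

We take $0<\eps\le1/2$. We assume that $\kappa,\delta,\gamma,\eps$ are powers of two, given by their exponents; rounding them changes our depth bounds by a constant factor. Matrix entries are Gaussian rationals with $\poly(n)$ bits. Circuits are Boolean, have fan-in $2$ and polynomial size, and are produced in space $O(\log n)$ from $n$ and the parameters. Such a circuit of depth $h\ge\log n$ can be evaluated in space $O(h)$ \cite{Bor77}. Resource bounds hold on all inputs, and correctness is required only on the stated class.

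We use the following standard construction. Let $\Gamma$ be a polynomial of degree $e\ge1$ with leading coefficient $c$ and $\Gamma(0)=0$. Let $C_\Gamma(A)$ be the block companion matrix of the monic matrix polynomial $(\Gamma(z)I-A)/c$. It has order $en$ and characteristic polynomial $c^{-n}\Det(\Gamma(z)I-A)$. Hence
\begin{equation}\label{eq:companion}
\operatorname{spec}C_\Gamma(A)=\Gamma^{-1}(\operatorname{spec}A),\qquad \Det C_\Gamma(A)=(-1)^{(e+1)n}c^{-n}\Det(A).
\end{equation}

\subsection{Exact arithmetic by Boolean circuits}

Iterated addition, iterated multiplication and division of integers lie in logspace-uniform $\NC^1$ \cite{BCH86,CDL01,HAB02}. We store rationals as unreduced fractions, and pack polynomials into integers, treating $i$ as a second variable. Each of the following can then be done exactly in depth $O(\log n)$ on data of size $\poly(n)$: adding or multiplying polynomially many Gaussian rationals or univariate polynomials, dividing two numbers, comparing real numbers, and taking a median. We call these \emph{elementary steps}. Division by zero returns $0$.

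\begin{lemma}[Powers and kernels]\label{lem:basic}
Let $2\le r\le\poly(n)$, and let all matrices have $\poly(n)$ bits. Each of the following can be computed exactly in depth $O(\log n\cdot\log r)$:
\begin{enumerate}
\item the powers $M,M^2,\dots,M^r$ of a square matrix $M$;
\item a nonzero vector in the kernel of an $(r-1)\times r$ matrix $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), clear denominators and use a balanced tree of matrix products. All entries have $\poly(n)$ bits.

For (2), let $G=H^\dagger H$ and compute its first $r$ powers. We have
\[
\Det(I-xG)\equiv\exp\Big(-\sum_{l=1}^r\tr(G^l)x^l/l\Big)\pmod{x^{r+1}},
\]
and only the terms of order at most $r$ in the exponential series contribute. So a constant number of elementary steps give $\Det(I-xG)=\sum_{j\le\rho}c_jx^j$, where $c_\rho\ne0$. The matrix $\sum_jc_jG^{\rho-j}$ is the product of $G-\nu I$ over the nonzero eigenvalues $\nu$ of $G$. Since $G$ is Hermitian, this is a nonzero multiple of the projection onto $\ker G=\ker H\neq0$. Output its first nonzero column.
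\end{proof}

\section{Determinants and Complex Polynomials}

\subsection{A polynomial that separates the bulk from a ray}

Define
\begin{equation}\label{eq:P}
a=2^{-11}\gamma,\qquad f(z)=(1+a)z(1+z),\qquad T=\frac{\log(1/\delta)+2}{a},\qquad P(x)=f^{\circ T}\big(a(x+\delta)\big),
\end{equation}
where $f^{\circ T}$ is the $T$-th iterate. The degree of $P$ is $d=2^T=\delta^{-O(1/\gamma)}$.

\begin{lemma}[Separation]\label{lem:sep}
We have $|P(x)|\le1$ for $x\in\bulk$, and $|P(z)|\ge2$ whenever $|\arg z|\le1/d$.
\end{lemma}

\begin{proof}
Let $x=\rho e^{i\phi}\in\bulk$. Then
\[
x+\delta=(\rho-\delta)e^{i\phi}+2\delta\cos(\phi/2)e^{i\phi/2}.
\]
Both coefficients are nonnegative. So $z_0=a(x+\delta)$ is either $0$, or satisfies $|\arg z_0|\ge\gamma/2$ and $|z_0|\le2a$. By Lemma \ref{lem:orbit} in Appendix \ref{app:tech}, the orbit of $z_0$ under $f$ stays in the unit disk. This proves the first claim.

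Next follow the orbit of $a\delta$, which is increasing. Each step multiplies the current value by at least $1+a$, and $(1+a)^{1/a}\ge2$. So the value is at least $a$ after $\log(1/\delta)/a$ steps. Once it is at least $2^ja$, where $2^ja\le1$, it doubles within $1/(2^ja)$ steps. Summing over $j$, it is at least $2$ after at most $2/a-1$ further steps. One more step gives $P(0)\ge4$.

The coefficients of $P$ are nonnegative. For $|\arg z|\le1/d$ we therefore have $\Re P(z)\ge\cos(1)P(|z|)\ge4\cos(1)>2$.
\end{proof}

\subsection{A rational approximation that cancels the outliers}

Fix $A\in\cls$, and let
\[
\chi(z)=\Det(zI-A),\qquad R(z)=\frac{\chi'(z)}{\chi(z)}=\sum_\lambda\frac1{z-\lambda}.
\]
Given $k\ge1$, let $q$ be any nonzero polynomial of degree at most $m$ such that
\begin{equation}\label{eq:orth}
\tr\big(A^jP(A)^kq(A)\big)=0\qquad(0\le j<m).
\end{equation}
These are $m$ homogeneous linear equations in $m+1$ unknowns, so $q$ exists. For $m=0$ take $q=1$. Write $W=P^kq=\sum_lW_lx^l$, and define
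\begin{equation}\label{eq:Rtilde}
\tilde R(z)=\frac1{W(z)}\sum_\lambda\frac{W(z)-W(\lambda)}{z-\lambda}
=\frac1{W(z)}\sum_lW_l\sum_{j<l}\tr(A^j)\,z^{l-1-j}.
\end{equation}
Both $q$ and $\tilde R$ are computed from the traces $\tr A^j$ with $j\le dk+2m$.

Let $Q(x)=\prod_\mu(x-\mu)$, where $\mu$ runs over the outliers. This polynomial appears only in the analysis.

\begin{lemma}[Error formula]\label{lem:pade}
If $W(z)\chi(z)\ne0$, then
\[
R(z)-\tilde R(z)=\sum_{\lambda\in\bulk}\left(\frac{P(\lambda)}{P(z)}\right)^k\frac{q(\lambda)Q(\lambda)}{q(z)Q(z)}\cdot\frac1{z-\lambda}.
\]
\end{lemma}

\begin{proof}
By definition, $W(z)(R(z)-\tilde R(z))=\sum_\lambda W(\lambda)/(z-\lambda)$. Multiply by $Q(z)$ and use
\[
\frac{Q(z)}{z-\lambda}=\frac{Q(z)-Q(\lambda)}{z-\lambda}+\frac{Q(\lambda)}{z-\lambda}.
\]
The first term is a polynomial in $\lambda$ of degree less than $m$. By \eqref{eq:orth}, its sum against $W(\lambda)$ is zero. The second term vanishes at every outlier. Now divide by $W(z)Q(z)$.
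\end{proof}

The lemma holds for every nonzero solution of \eqref{eq:orth}. We need no information about the rank or conditioning of that system, and the roots of $q$ need not be close to the outliers.

\section{Analytic Continuation in the Presence of Outliers}

\subsection{The algorithm and its analysis}

\begin{mdframed}
\begin{algorithm}\label{alg:main}
\normalfont\leavevmode
\begin{enumerate}
\item \textbf{Input:} a matrix $A\in\cls$ of order $n$, and an error bound $\eps$.
\item \textbf{Fixed parameters:}
\begin{enumerate}
\item $P$ and $d$ as in \eqref{eq:P}, and $\ell=\lceil\log(100n\kappa/\eps)\rceil$.
\item Directions: $J=4m+1$, $\eta=1/(32Jd)$, and $\omega_j=1+16j\eta i$ for $1\le j\le J$.
\item Breakpoints: $N=2\ell/\eta$, and $t_r=2^{-\ell}(1+\eta)^r$ for $0\le r\le N$.
\item Quadrature: $g=\ell+\lceil\log N\rceil$, and for $0\le h\le g$ the weight
\[
\alpha_h=\int_0^1\prod_{0\le h'\le g,\ h'\ne h}\frac{gy-h'}{h-h'}\,dy .
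\]
\item Damping: $k=4g+2m\lceil\ell+\log(1/\eta)\rceil$.
\end{enumerate}
\item \textbf{Main:}
\begin{enumerate}
\item Compute $\tr A^j$ for $j\le dk+2m$.
\item Find $q$ satisfying \eqref{eq:orth}, and form $\tilde R$ by \eqref{eq:Rtilde}.
\item For each $1\le j\le J$, compute
\[
S_j=\sum_{r=0}^{N-1}\eta t_r\omega_j\sum_{h=0}^g\alpha_h\tilde R\big(t_r\omega_j(1+\eta h/g)\big),
\qquad
E_j=(-t_N\omega_j)^n\sum_{l=0}^{8Nn+\ell}\frac{(-S_j)^l}{l!}.
\]
\end{enumerate}
\item \textbf{Output:} $\operatorname{median}_j(\Re E_j)+i\cdot\operatorname{median}_j(\Im E_j)$.
\end{enumerate}
\end{algorithm}
\end{mdframed}

Note that $|\omega_j|<1.2$ and $t_N\ge2^\ell$. Surround the $j$-th ray by the cone
\[
\mathcal C_j=\{t\omega:\ t>0,\ |\omega-\omega_j|\le4\eta\}.
\]
Call $j$ \emph{good} if $\mathcal C_j$ contains no root of $qQ$.

\begin{lemma}[Most rays are good]\label{lem:rays}
At least $2m+1$ indices are good. If $j$ is good and $t\ge2^{-\ell}$, then every eigenvalue is at distance more than $4\eta t$ from $z=t\omega_j$, and
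\[
|R(z)-\tilde R(z)|\le\frac{n\,2^{-4g}}{4\eta t}.
\]
\end{lemma}

\begin{proof}
We have $0<\Im\omega_j\le1/(2d)\le1/2$. If $|\omega-\omega_j|\le4\eta$, then
\[
\left|\frac{\Im\omega}{\Re\omega}-\Im\omega_j\right|\le\frac{4\eta(1+1/2)}{1-4\eta}<7\eta .
\]
The numbers $\Im\omega_j$ are $16\eta$ apart, so the cones are disjoint. Since $qQ$ has at most $2m$ roots, at least $2m+1$ indices are good.

The same inequality places every cone in the sector $|\arg z|\le1/d$. By Lemma \ref{lem:sep}, $|P|\ge2$ on the cones, and they contain no bulk eigenvalue. The closed disk of radius $4\eta t$ around $z$ lies in $\mathcal C_j$. For good $j$, it therefore contains no eigenvalue and no root of $q$.

For a bulk eigenvalue $\lambda$ and a root $\mu$ of $qQ$, it follows that
\[
\frac{|\lambda-\mu|}{|z-\mu|}\le1+\frac{|\lambda-z|}{|z-\mu|}\le1+\frac{1+2t}{4\eta t}\le\frac{2^\ell}{\eta}.
\]
Each summand in Lemma \ref{lem:pade} thus has modulus at most $2^{-k}(2^\ell/\eta)^{2m}/(4\eta t)$. The choice of $k$ gives the claim.
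\end{proof}

\begin{lemma}[Correctness]\label{lem:correct}
Algorithm \ref{alg:main} outputs an $\eps$-approximation of $\Det(A)$.
\end{lemma}

\begin{proof}
Fix a good $j$ and write $\omega=\omega_j$. Let $\mathcal I$ be the integral of $R$ along the segment from $t_0\omega$ to $t_N\omega$. Then $\mathcal I=\sum_{r<N}\int_0^1F_r(y)\,dy$, where
\[
F_r(y)=\eta t_r\omega\,R\big(t_r\omega(1+\eta y)\big)=\sum_\lambda\frac1{y-\zeta_\lambda},
\qquad \zeta_\lambda=\frac{\lambda-t_r\omega}{\eta t_r\omega}.
\]
Lemma \ref{lem:rays} gives $|\zeta_\lambda|\ge4/|\omega|>3$. In particular $|\mathcal I|\le Nn/2$.

By Lemma \ref{lem:quad}, replacing $\int_0^1F_r$ with $\sum_h\alpha_hF_r(h/g)$ costs at most $n2^{-g}$. By Lemma \ref{lem:rays}, replacing $R$ with $\tilde R$ changes each value $F_r(h/g)$ by at most $n2^{-4g}$. Since $\sum_h|\alpha_h|\le8^g$, this costs at most another $n2^{-g}$. Hence
\begin{equation}\label{eq:S}
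|S_j-\mathcal I|\le2Nn2^{-g}\le2n2^{-\ell}.
\end{equation}

As $R=\chi'/\chi$, we have $e^{-\mathcal I}=\chi(t_0\omega)/\chi(t_N\omega)$. Therefore
\[
(-t_N\omega)^ne^{-\mathcal I}=\Det(A)\prod_\lambda\frac{1-t_0\omega/\lambda}{1-\lambda/(t_N\omega)}.
\]
Each of the $2n$ factors on the right is within $2\kappa2^{-\ell}$ of $1$, so its principal logarithm has modulus at most $4\kappa2^{-\ell}$. Together with \eqref{eq:S}, this gives
\[
(-t_N\omega)^ne^{-S_j}=\Det(A)\,e^{\xi},\qquad|\xi|\le10n\kappa2^{-\ell}\le\eps/10 .
\]
Since $|S_j|\le Nn$, truncating the exponential series at order $8Nn+\ell$ has additive error at most $2^{-8Nn-\ell}$, and so relative error at most $2^{-\ell}$. Thus $|E_j-\Det(A)|\le\frac\eps2|\Det(A)|$.

A strict majority of the indices are good. Each median is therefore within $\frac\eps2|\Det(A)|$ of the corresponding coordinate of $\Det(A)$, whatever the other $E_j$ may be.
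\end{proof}

\subsection{Shallow circuits for the algorithm}

Recall that $D=(m+1)\,\delta^{-1/\gamma}\log(n\kappa/\eps)$.

\begin{lemma}\label{lem:depth}
If $D<n$, then Algorithm \ref{alg:main} has circuits of depth $O(\log n\cdot\log D)$.
\end{lemma}

\begin{proof}
Each of $d,\ell,J,1/\eta,N,g,k$ is at most $D^{O(1)}\le\poly(n)$.

The coefficients of $P$ are obtained by $T=\log d$ successive applications of $f$ to a polynomial. We keep a common denominator throughout. Each application then at most doubles the bit length, up to an additive $O(\log n)$. So all numbers have $\poly(n)$ bits, and the depth is $O(\log n\cdot\log d)$.

By Lemma \ref{lem:basic}(1), the traces take depth $O(\log n\cdot\log D)$. The matrix of the system \eqref{eq:orth} has entries $\tr(A^{j+l}P(A)^k)$, which are linear combinations of these traces. By Lemma \ref{lem:basic}(2), solving it takes depth $O(\log n\cdot\log(m+2))$.

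Everything else, including the computation of $P^k$, $t_r$ and $\alpha_h$, consists of a constant number of layers of elementary steps. The wiring depends only on integers of $O(\log n)$ bits, so it can be generated in logarithmic space.
\end{proof}

\section{Main Results}

\subsection{Theorem statements}

\begin{theorem}[Upper bound]\label{thm:main}
For all $n,\kappa,\delta,\gamma,m,\eps$ there is a logspace-uniform circuit of size $\poly(n)$ and depth $O(\log n\cdot\log\min(D,n))$ that outputs an $\eps$-approximation of $\Det(A)$ for every $n\times n$ matrix $A\in\cls$. The same bound holds for deterministic space. The implied constants do not depend on $\kappa,\delta,\gamma,m,\eps$.
\end{theorem}

\begin{corollary}[Hermitian and Hurwitz stable matrices]\label{cor:herm}
Let $A$ be Hermitian or Hurwitz stable. Suppose that its singular values lie in $[1/\kappa,1]$ and that at most $m$ of them are smaller than $\delta$. Then an $\eps$-approximation of $\Det(A)$ can be computed in depth and space
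\[
O\big(\log n\cdot(\log(1/\delta)+\log(m+1)+\log\log(n\kappa/\eps))\big).
\]
\end{corollary}

When $m=0$, the class does not depend on $\kappa$ once $\kappa\ge1/\delta$. The next theorem normalizes $\kappa$ accordingly.

\begin{theorem}[Optimality]\label{thm:opt}
Let $\kappa,\delta,\gamma,m,\eps$ be functions of $n$ computable in space $O(\log n)$. Assume $\kappa\ge1/\delta\ge16$, with $\kappa=1/\delta$ whenever $m=0$. Consider the problem of $\eps$-approximating the determinant on $\cls$.
\begin{enumerate}
\item If it is solvable in space $o(\log n\cdot\log\min(D,n))$, then $\BQL\subseteq\DSPACE(o(\log^2n))$.
\item If it has circuits of depth $o(\log n\cdot\log\min(D,n))$, then every language in $\Lspace$ has circuits of depth $o(\log^2n)$.
\end{enumerate}
For $m=0$ and $\gamma=1$, both statements hold even if the input is promised to be real, symmetric and negative definite.
\end{theorem}

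Negative definite matrices are both Hermitian and Hurwitz stable, so the last sentence covers both classes of \cite{BEM19}. In particular, the factor $\log\log n$ cannot be removed even for $\kappa=16$ and $\eps=1/2$, unless the stated consequences hold.

\begin{theorem}[Dichotomy]\label{thm:dich}
Fix a nonempty compact set $K\subset\C\setminus\{0\}$.
\begin{enumerate}
\item Suppose that $0$ lies in the unbounded component of $\C\setminus K$. Then there is an open set $V\supset K$ such that the determinant of matrices with spectrum in $V$ can be $\eps$-approximated in depth $O(\log n\cdot\log\log(n/\eps))$.
\item Otherwise, let $V\supset K$ be any open set. Then $\eps$-approximating the determinant of invertible integer matrices reduces, in depth $O(\log n)$, to the same problem for matrices with spectrum in $V$. The latter problem is therefore $\PL$-hard, even for $\eps=1/2$.
\end{enumerate}
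\end{theorem}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:herm}}

If $D\ge n$, compute the determinant exactly in depth $O(\log^2n)$ \cite{Ber84}. If $D<n$, apply Lemmas \ref{lem:correct} and \ref{lem:depth}. This proves the theorem.

For the corollary, all eigenvalues have modulus in $[1/\kappa,1]$. Suppose that $r\ge1$ of them have modulus below $\delta/2$. By Weyl's inequalities, the product of the $r$ smallest eigenvalue moduli is at least the product of the $r$ smallest singular values. Hence $(\delta/2)^r>\kappa^{-m}\delta^r$, that is, $r<m\log\kappa$. So $A$ in the Hurwitz stable case, and $iA$ in the Hermitian case, belongs to $\mathcal A(\kappa,\delta/2,1,m\log\kappa)$. Theorem \ref{thm:main} now gives the stated bound. \qed

\subsection{Proof of Theorem \ref{thm:opt}}

We use the assumed algorithm to multiply $D^{\Omega(1)}$ contractions at a time, and then recurse. Let $n$ be large. We call the algorithm on matrices of order $n'=n^{12}$, and all parameters, including $D$, are evaluated at $n'$. In this subsection, put
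\[
k=\lfloor\min(D,n)^{1/10}\rfloor,\qquad\xi=n^{-6}.
\]
Since $D\ge\log n'$, we have $k\to\infty$ and $\log k=\Theta(\log\min(D,n'))$.

\begin{lemma}[One call decides a sign]\label{lem:sign}
Let $M_1,\dots,M_k$ be real contractions of order at most $n+1$, and let $u,v$ be real vectors of norm at most $1$. Suppose that $w=u^TM_k\cdots M_1v$ satisfies $|w|\ge\xi$. Then the sign of $w$ can be found with $O(1)$ layers of elementary steps and one $\eps$-approximation of the determinant of a matrix of order $n'$ in $\cls$.
\end{lemma}

\begin{proof}
Choose $L\ge k+1$, and extend the sequence by identity matrices to $M_1,\dots,M_{L-1}$. Let $B_0$ be the $L\times L$ block matrix with $M_j$ in position $(j+1,j)$ and zeros elsewhere. Let $\hat v$ be $v$ placed in the first block, and let $\hat u$ be $u$ placed in the last. Put $B=B_0+\hat v\hat u^T$. Both $B_0$ and $B$ are contractions, $B_0$ is nilpotent, and
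\begin{equation}\label{eq:cycle}
\hat u^T(I-xB_0)^{-1}\hat v=x^{L-1}w,\qquad\Det(I-xB)=1-x^Lw.
\end{equation}
We take $L=k+1$ except in Case 4. Every matrix built below has order at most $n'$, and we pad it to order $n'$ by a direct sum with $-I$.

For $0<x<1$, let $A_{x,r}$ be the direct sum of $r$ copies of $-\frac14(I-xB)^T(I-xB)$. Its spectrum lies in $[-1,-(1-x)^2/4]$, and its determinant is a known nonzero number times $(1-x^Lw)^{2r}$. Put $\beta=\min(1,rx^L\xi)$. Then $(1-x^Lw)^{2r}$ is at most $e^{-2\beta}$ if $w>0$, and at least $1+2\beta$ if $w<0$. We have $e^{-2\beta}(1+\beta/2)<1<(1+2\beta)(1-\beta/2)$. So an $\eps$-approximation of $\Det(A_{x,r})$ reveals the sign of $w$ provided that
\begin{equation}\label{eq:amp}
rx^L\xi\ge2\eps .
\end{equation}

\smallskip\noindent\emph{Case 1: $k\le\log n$.} Take $x=1/2$ and $r=2n/\xi$. Then \eqref{eq:amp} holds, and the spectrum lies in $[-1,-1/16]\subset\bulk$.

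\smallskip
From now on $k>\log n$, so $\xi\ge2^{-6k}$ and $\log n'\le12k$. Since $D\ge k^{10}$, at least one of $\log(1/\eps)$, $\delta^{-1/\gamma}$, $m$ and $\log\kappa$ is at least $k^3$. If $m=0$, then $\log\kappa\le\delta^{-1/\gamma}$. The following cases are therefore exhaustive.

\smallskip\noindent\emph{Case 2: $\log(1/\eps)\ge k^3$.} Take $x=1/2$ and $r=1$. Then \eqref{eq:amp} holds, and the spectrum again lies in $[-1,-1/16]$.

\smallskip\noindent\emph{Case 3: $\delta^{-1/\gamma}\ge k^3$.} Take $x=1-1/L$ and $r=4/\xi$. Then $x^L\ge1/4$, so \eqref{eq:amp} holds. The spectrum of $A_{x,r}$ lies in $[-1,-1/(4L^2)]$. Let $e$ be the least positive integer with $\delta^e\le1/(4L^2)$. Then $e\le1/\gamma$ and $e=O(\log k)$. Query $C_\Gamma(A_{x,r})$ with $\Gamma(z)=z^e$. By \eqref{eq:companion}, its determinant is $\pm\Det(A_{x,r})$. Its eigenvalues have modulus in $[\delta,1]$ and satisfy $|\arg\lambda|\ge\pi/e\ge\gamma$.

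\smallskip\noindent\emph{Case 4: $m\ge k^3$.} Take $L=k^2$ and query $4B-I$. By \eqref{eq:cycle}, the nonzero eigenvalues of $B$ are the $L$-th roots of $w$, which have modulus in $[1/2,1]$. So $4B-I$ has $L\le m$ eigenvalues of modulus in $[1,5]$, and all its other eigenvalues equal $-1$. Its determinant is $\pm(1-4^Lw)$, with a known sign in front. Since $4^L|w|>1$, this reveals the sign of $w$.

\smallskip\noindent\emph{Case 5: $\log\kappa\ge k^3$ and $m\ge1$.} Put $X=I-B_0/2$ and
\[
H_0=\begin{pmatrix}0&X\\X^T&0\end{pmatrix},\qquad y=\begin{pmatrix}\hat v\\\hat u\end{pmatrix},\qquad H=\begin{pmatrix}H_0&y\\y^T&0\end{pmatrix}.
\]
The eigenvalues of $H_0$ have modulus in $[1/2,3/2]$, and $\Det(H_0)=\pm1$ is known. By \eqref{eq:cycle}, the Schur complement of $H_0$ is $\sigma=-y^TH_0^{-1}y=-2^{2-L}w$. Thus $\Det(H)=\sigma\Det(H_0)$ reveals the sign of $w$.

We have $\|H\|<3$. By interlacing, $H$ has at most one eigenvalue in $(-1/2,1/2)$. The block inversion formula gives
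\[
\|H^{-1}\|\le\|H_0^{-1}\|+\frac{1+\|H_0^{-1}y\|^2}{|\sigma|}\le2+\frac9{|\sigma|}=2^{O(k)}.
\]
Hence $iH/4\in\cls$, and we query this matrix.

\smallskip
If $m=0$ and $\gamma=1$, only Cases 1--3 are needed, and $e=1$. The query is then real, symmetric and negative definite.
\end{proof}

Now let $M_1,\dots,M_k$ be real $n\times n$ contractions, and let $\theta$ be an entry of their product. For $\tau\in[-1,1]$, the number $(\theta-\tau)/4$ has the form required by Lemma \ref{lem:sign}. Indeed, use the matrices $M_j\oplus1$ and the vectors $\frac12(u\oplus(-\tau))$ and $\frac12(v\oplus1)$, where $u$ and $v$ are standard basis vectors.

Apply the lemma in parallel to every multiple $\tau$ of $8\xi$ in $[-1,1]$. At most one call violates the promise, so counting the positive answers determines $\theta$ up to $O(\xi)$. This approximates the product to within $n^{-4}$ in spectral norm. After multiplying by $1-n^{-4}$, we have a contraction with $O(\log n)$-bit entries that is within $2n^{-4}$ of the product.

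To multiply $n$ contractions, apply this procedure at each node of a $k$-ary tree of height $O(\log n/\log k)$. All matrices involved are contractions, so the errors at the nodes add, to a total of $O(n^{-3})$. If the determinant algorithm uses space or depth $S(n')$, the whole computation uses space or depth
\[
O\Big(\frac{\log n}{\log k}\cdot\big(S(n')+\log n\big)\Big).
\]
This is $o(\log^2n)$ when $S(n')=o(\log n\cdot\log k)$.

By \cite{FR21}, every problem in $\BQL$ is decided by logspace-generated unitary circuits with $O(\log n)$ qubits and $\poly(n)$ gates. The acceptance probability of such a circuit is an entry of a product of $\poly(n)$ contractions of order $\poly(n)$. These can be made real by doubling the order, and rational by rounding and rescaling. This proves (1). Iterated multiplication of permutations is a special case of multiplying contractions, and it is complete for logarithmic space under $\NC^1$ reductions \cite{CM87}. This proves (2). \qed

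\subsection{Proof of Theorem \ref{thm:dich}}

(1) Choose $\rho$ with $K\subset\{|z|\le\rho\}$. There is a path in $\C\setminus K$ from $0$ to a point with real part greater than $\rho$. By Weierstrass's theorem, there is then a polynomial $\Gamma_0$ with Gaussian rational coefficients such that $\Gamma_0(0)=0$, $\Gamma_0([0,1])\cap K=\emptyset$ and $\Re\Gamma_0(1)>\rho$. Choose $0<\tau<1$ such that $\Re\Gamma_0>\rho$ on $[1-\tau,1+\tau]$.

Put $\Gamma(t)=\Gamma_0(t)+t^e$. For large $e$, the curve $\Gamma([0,\infty))$ avoids $K$. Indeed, $\Gamma$ is uniformly close to $\Gamma_0$ on $[0,1-\tau]$, and $\Re\Gamma>\rho$ on $[1-\tau,\infty)$. The curve is a closed set, so it also avoids the closure of some bounded open set $V\supset K$.

The compact set $\Gamma^{-1}(\overline V)$ is disjoint from $[0,\infty)$. After scaling by a positive rational constant, it lies in $\bulk$ for some constants $\delta$ and $\gamma$. Apply Theorem \ref{thm:main} with $m=0$ to the scaled matrix $C_\Gamma(A)$, and recover $\Det(A)$ from \eqref{eq:companion}.

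\smallskip
(2) Let $\hat K$ be the union of $K$ and the bounded components of its complement. The set $\Omega=\hat K\cup V$ is open and contains $0$. We use Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ran95}: if a compact set has connected complement, then for each neighborhood of it some polynomial has larger modulus at every point outside the neighborhood than its maximum modulus on the set. After scaling and a small perturbation, we get a polynomial $F$ with Gaussian rational coefficients and a constant $c>0$ such that
\[
|F|\le1-c\ \text{ on }\hat K,\qquad|F|\ge1+c\ \text{ outside }\Omega .
\]

Let $A$ be an invertible integer matrix. Since $|\Det(A)|\ge1$, its eigenvalues have modulus in $[2^{-b},2^b]$ for some $b=\poly(n)$. Put $\Gamma(z)=zF(z)^e$. The modulus $|z|$ is bounded above on $\hat K$, and bounded away from $0$ outside $\Omega$. So for a suitable $e=O(b)$ we have $|\Gamma|<2^{-b}$ on $\hat K$, and $|\Gamma|>2^b$ outside $\Omega$.

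By \eqref{eq:companion}, the spectrum of $C_\Gamma(A)$ lies in $\Omega\setminus\hat K\subset V$, and its determinant is a known nonzero multiple of $\Det(A)$. The construction takes $O(1)$ layers of elementary steps.

Finally, deciding whether $\Det(A)>0$ is $\PL$-complete \cite{AO96}. It stays so for invertible matrices, because $2\Det(A)-1$ is a $\mathsf{GapL}$ function and hence the determinant of a logspace-computable integer matrix. \qed

\appendix

\section{Arbitrary well-conditioned matrices}\label{app:general}

In this appendix $A$ is any matrix with singular values in $[1/\kappa,1]$, and $A=U|A|$ is its polar decomposition. Put
\[
Y=I-A^\dagger A,\qquad c_l=4^{-l}\binom{2l}{l},\qquad Z=\sum_{l=0}^Lc_lY^l,\qquad\tilde U=AZ .
\]
We have $\sum_{l\ge0}c_ly^l=(1-y)^{-1/2}$, $0<c_l\le1$ and $0\preceq Y\preceq(1-\kappa^{-2})I$. It follows that
\begin{equation}\label{eq:polar}
I\preceq Z\preceq\kappa I,\qquad\|\tilde U\|\le1,\qquad\|\tilde U-U\|\le\kappa^2e^{-L/\kappa^2}.
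\end{equation}

\subsection{Reduction to nearly unitary matrices}

\begin{proposition}\label{prop:polar}
In depth $O(\log n\cdot\log(\kappa\log(n/\eps)))$, the problem of $\eps$-approximating $\Det(A)$ reduces to that of $(\eps/4)$-approximating the determinant of one $n\times n$ matrix with singular values in $[1-\eps/n,1]$.
\end{proposition}

\begin{proof}
If $\kappa\log(n/\eps)\ge n$, compute $\Det(A)$ exactly. Otherwise, take $L=O(\kappa^2\log(n\kappa/\eps))$ so that the last bound in \eqref{eq:polar} is at most $\eps/n$. Compute $Z$ and $\tilde U$ by Lemma \ref{lem:basic}. Then $\Det(A)=\Det(\tilde U)/\Det(Z)$, and Corollary \ref{cor:herm} applied to $Z/\kappa$ gives an $(\eps/4)$-approximation of the denominator.
\end{proof}

\subsection{Quantum algorithm}

The modulus in the next statement is due to \cite{FR21}, and the Hermitian case was noted in \cite{BEM19}. We add the phase for general matrices.

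\begin{proposition}
Let $\kappa,1/\eps\le\poly(n)$. A quantum logspace algorithm outputs, with probability at least $2/3$, both $\ln|\Det(A)|$ and $\Det(A)/|\Det(A)|$ to additive error $\eps$.
\end{proposition}

\begin{proof}
We use Ta-Shma's theorem \cite{Ta13}: if a matrix and its inverse have polynomially bounded norms, then the entries of the inverse can be estimated in quantum logspace, with inverse polynomial additive error and failure probability.

Consider polynomially many matrices such that every product of consecutive ones has polynomially bounded norm. Form $B_0$ from them as in Lemma \ref{lem:sign}. The nonzero blocks of $(I-B_0)^{-1}$ are these products and identity matrices, so the theorem estimates their entries. This gives $\tr Y^j$ for $j\le\poly(n)$, and hence $\ln|\Det(A)|=-\frac12\sum_{j\ge1}\tr(Y^j)/j$.

It also gives $\tr U^j$ for $j\le\poly(n)$. To see this, apply the following linear maps in order:
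\[
(x,y)\mapsto(x,0);\qquad(x,y)\mapsto(x,c_lx+Yy)\quad\text{for }l=L,\dots,0;\qquad(x,y)\mapsto(Ay,0).
\]
Their composition is the contraction $(x,y)\mapsto(\tilde Ux,0)$. When the list is repeated $j$ times, every product of consecutive maps has norm at most $(L+2)^2$. We can therefore estimate $\tr\tilde U^j$. By \eqref{eq:polar}, a suitable $L=\poly(n)$ makes this as close to $\tr U^j$ as any prescribed inverse polynomial.

Now choose a uniformly random $(100n)$-th root of unity $\omega$. With probability at least $0.99$, every eigenvalue $\nu$ of $\omega U$ has $|\arg\nu|\ge\pi/(100n)$, and so $|1-\nu|\ge1/(50n)$. Since $(1-\nu)/(1-\bar\nu)=-\nu$,
\[
(-\omega)^n\Det(U)=\exp\Big(2i\,\Im\sum_\nu\ln(1-\nu)\Big).
\]
Put $r=1-\eps/(1000n^2)$. Replacing each $\nu$ by $r\nu$ changes the sum by at most $\eps/10$, and turns it into $-\sum_{j\ge1}(r\omega)^j\tr(U^j)/j$. Polynomially many terms of this series suffice. We estimate them one at a time, keeping a running sum of $O(\log n)$ bits. This gives $\Det(U)=\Det(A)/|\Det(A)|$.
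\end{proof}

\section{Technical Estimates}\label{app:tech}

\begin{lemma}\label{lem:orbit}
Let $0<\gamma\le1$, $a=2^{-11}\gamma$, $b=1+a$ and $f(z)=bz(1+z)$. If $0<|z_0|\le2a$ and $|\arg z_0|\ge\gamma/2$, then $z_t=f^{\circ t}(z_0)$ satisfies $|z_t|\le1/2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Write $w_t=1/z_t=u_t+iv_t$. Then $|w_0|\ge1/(2a)$, and by conjugation we may assume $v_0\ge0$. The iteration becomes
\[
w_{t+1}=\frac1b\Big(w_t-1+\frac1{w_t+1}\Big),\qquad\text{so that}\qquad v_{t+1}=\frac{v_t}b\Big(1-\frac1{|w_t+1|^2}\Big).
\]
If $u_t\le-2$, then $u_{t+1}\le(u_t-1)/b\le-2$. It therefore suffices to prove that $v_t\ge32$ whenever $u_0,\dots,u_t>-2$. We use induction on $t$.

Assume $u_0>-2$. If $u_0\ge0$, then $v_0\ge|w_0|\sin(\gamma/2)$. If $u_0<0$, then $v_0\ge|w_0|-2$. In both cases $v_0\ge\gamma|w_0|/3\ge32$.

Now suppose that $u_0,\dots,u_t>-2$ and $v_0,\dots,v_{t-1}\ge32$. For $s<t$ we have $|w_s+1|\ge32$, so $u_{s+1}\le(u_s-\frac12)/b$. This has two consequences.

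First, $u_{s+1}+\frac1{2a}\le\frac1b(u_s+\frac1{2a})$. Iterating,
\[
\frac1{4a}\le u_t+\frac1{2a}\le b^{-t}\Big(|w_0|+\frac1{2a}\Big)\le2b^{-t}|w_0| .
\]

Second, $u_s-u_{s+1}\ge(au_s+\frac12)/b\ge\frac14$. Comparing a sum with an integral,
\[
\sum_{s<t}\frac1{|w_s+1|^2}\le\sum_{s<t}\frac1{(u_s+1)^2+32^2}\le\frac2{32^2}+4\int_{-\infty}^\infty\frac{du}{u^2+32^2}<\frac12 .
\]

Combining the two,
\[
v_t=v_0b^{-t}\prod_{s<t}\Big(1-\frac1{|w_s+1|^2}\Big)\ge\frac{\gamma|w_0|}3\cdot\frac1{8a|w_0|}\cdot\frac12=\frac{2^{11}}{48}>32 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quad}
The weights in Algorithm \ref{alg:main} satisfy $\sum_h|\alpha_h|\le8^g$. For $|\zeta|\ge3$,
\[
\left|\int_0^1\frac{dy}{y-\zeta}-\sum_{h=0}^g\frac{\alpha_h}{h/g-\zeta}\right|\le2^{-g}.
\]
\end{lemma}

\begin{proof}
We have $|\alpha_h|\le g^g/(h!\,(g-h)!)$, so $\sum_h|\alpha_h|\le(2g)^g/g!\le(2e)^g\le8^g$.

The quadrature sum is the integral of the polynomial of degree at most $g$ that interpolates $1/(y-\zeta)$ at the points $h/g$. The interpolation error equals
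\[
\frac1{y-\zeta}\prod_{h=0}^g\frac{y-h/g}{\zeta-h/g}.
\]
For $y\in[0,1]$, each factor has modulus at most $1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO96} E. Allender and M. Ogihara. Relationships among PL, \#L, and the determinant. \emph{RAIRO Inform. Th\'eor. Appl.}, 30(1):1--21, 1996.

\bibitem{ACF26} B. Augustino, S. Chakrabarti, E. Fontana, D. Herman, J. L. Kim, G. Ozgul and N. Voronova. Near-optimal quantum lower bounds for convex optimization via Fourier rank. arXiv:2609.09035, 2026.

\bibitem{Bar16} A. Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{BCH86} P. Beame, S. Cook and H. J. Hoover. Log depth circuits for division and related problems. \emph{SIAM J. Comput.}, 15(4):994--1003, 1986.

\bibitem{Ber84} S. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.}, 18(3):147--150, 1984.

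\bibitem{BEM19} E. Boix-Adser\`a, L. Eldar and S. Mehraban. Approximating the determinant of well-conditioned matrices by shallow circuits. arXiv:1912.03824, 2019.

\bibitem{Bor77} A. Borodin. On relating time and space to size and depth. \emph{SIAM J. Comput.}, 6(4):733--744, 1977.

\bibitem{Chi26} A. M. Childs. Quantum lower bounds for convex optimization and real matrix-vector query problems. arXiv:2609.05679, 2026.

\bibitem{CDL01} A. Chiu, G. Davida and B. Litow. Division in logspace-uniform $\NC^1$. \emph{RAIRO Inform. Th\'eor. Appl.}, 35(3):259--275, 2001.

\bibitem{Coo85} S. Cook. A taxonomy of problems with fast parallel algorithms. \emph{Inform. Control}, 64:2--22, 1985.

\bibitem{CM87} S. Cook and P. McKenzie. Problems complete for deterministic logarithmic space. \emph{J. Algorithms}, 8(3):385--394, 1987.

\bibitem{Csa76} L. Csanky. Fast parallel matrix inversion algorithms. \emph{SIAM J. Comput.}, 5(4):618--623, 1976.

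\bibitem{EHL25} R. Edenhofer, A. Hasegawa and F. Le Gall. Dequantization and hardness of spectral sum estimation. arXiv:2509.20183, 2025.

\bibitem{EM18} L. Eldar and S. Mehraban. Approximating the permanent of a random matrix with vanishing mean. In \emph{FOCS}, 2018.

\bibitem{FR21} B. Fefferman and Z. Remscrim. Eliminating intermediate measurements in space-bounded quantum computation. In \emph{STOC}, 2021. arXiv:2006.03530.

\bibitem{GM10} G. Golub and G. Meurant. \emph{Matrices, Moments and Quadrature with Applications}. Princeton University Press, 2010.

\bibitem{HAB02} W. Hesse, E. Allender and D. A. M. Barrington. Uniform constant-depth threshold circuits for division and iterated multiplication. \emph{J. Comput. System Sci.}, 65(4):695--716, 2002.

\bibitem{LTC26} M. Lutz, R. Trivedi and J. I. Cirac. Classical and quantum simulation of all-to-all quantum dynamics in logarithmic space. arXiv:2609.40162, 2026.

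\bibitem{Mil06} J. Milnor. \emph{Dynamics in One Complex Variable}, 3rd edition. Princeton University Press, 2006.

\bibitem{Nut70} J. Nuttall. The convergence of Pad\'e approximants of meromorphic functions. \emph{J. Math. Anal. Appl.}, 31:147--153, 1970.

\bibitem{Pom73} Ch. Pommerenke. Pad\'e approximants and convergence in capacity. \emph{J. Math. Anal. Appl.}, 41:775--780, 1973.

\bibitem{Ran95} T. Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University Press, 1995.

\bibitem{Ta13} A. Ta-Shma. Inverting well conditioned matrices in quantum logspace. In \emph{STOC}, 2013.

\bibitem{Wat03} J. Watrous. On the complexity of simulating space-bounded quantum computations. \emph{Comput. Complexity}, 12:48--84, 2003.

\end{thebibliography}

\end{document}
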